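\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Covariant Star Products on\\ Lagrange, Finsler and Almost K\"ahler Spaces:\\
Classification and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all star products that can be built locally and covariantly from a
regular Lagrangian or a Finsler function, in any signature and any dimension
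$n\geq 2$. For $n\geq 4$, and for every $n$ if no orientation is used, any two of
them are related by a local covariant equivalence, unique up to an inner
automorphism. Their characteristic class then vanishes to all orders, and each of
them is a complete symbol calculus for the semiclassical pseudodifferential
operators on the base. Exceptions occur only for oriented spaces of dimension two
and three, where exactly one formal parameter can appear. On almost K\"ahler
manifolds of dimension $2n\geq4$, covariant star products are classified by two
formal series, which can be read off from the single manifold
$S^{2}\times T^{2n-2}$. The proofs rest on a Lagrange--Finsler analogue of Gilkey's
theorem on closed natural forms.

\vskip0.3cm\textbf{Keywords:} Deformation quantization, Finsler and Lagrange
geometry, almost K\"ahler geometry, natural differential forms.

\vskip5pt MSC: 53D55, 53B40, 53B35, 58A20, 81S10
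\end{abstract}

\tableofcontents

\section{Introduction}

A quantization of a generally covariant model should be computed locally from the
fields of the model and should commute with changes of coordinates. Many
prescriptions meet these two demands, so one has to ask whether they define the same
quantum theory.

Vacaru \cite{v1,v2} gave one such prescription for a generalized Lagrange metric
$h_{ij}(x,y)$. He chooses a regular effective Lagrangian $L$, passes to its almost
K\"ahler model \cite{ma}, and applies the version of Fedosov's construction
\cite{fed} due to Karabegov and Schlichenmaier \cite{ks}. The outcome is a star
product and one coefficient of its characteristic class,
$c_{0}(\ast)=-\varepsilon/2i$, where $\varepsilon$ is the canonical class. The scheme
was later carried over to Hamilton and Cartan spaces \cite{av}. It depends on a
choice of connection and of ordering, and it can be modified by arbitrary
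expressions in the torsion, the curvature, $h_{ij}$ and their derivatives.

The general theory does not tell us the effect of such changes. On one symplectic
manifold, star products are classified by formal series in de Rham cohomology
\cite{fed,del,bcg}, but the equivalences are built with partitions of unity and need
not be covariant. Bertelson, Bieliavsky and Gutt \cite{bbg} classified the products
invariant under a group that preserves a connection, again on one manifold. For
Poisson manifolds with a connection, Ammar, Chloup and Gutt \cite{acg} placed the
obstructions to the equivalence of universal star products in a universal Poisson
cohomology. We know of no classification of the covariant prescriptions for
Lagrange, Finsler or almost K\"ahler geometry.

Our goal is to give this classification. The results are the following.

\begin{enumerate}
\item For Lagrange and Finsler spaces there is exactly one covariant star product up
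to covariant equivalence, apart from an explicit list of oriented cases in
dimensions two and three. In those cases there is exactly one formal parameter
(Theorem \ref{main}). In particular the quantization is unique for four--dimensional
spacetimes, and its whole characteristic class is zero.

\item This quantization, which includes the product of \cite{v1}, is covariantly
isomorphic to the pseudodifferential calculus of the base (Theorem \ref{oper}).

\item Every covariant star product on almost K\"ahler manifolds of dimension at least
four is determined up to covariant equivalence by two formal series
(Theorem \ref{akmain}).

\item A regular Lagrangian cannot be assigned covariantly to every generalized
Lagrange metric, so the hypothesis of \cite{v1} that one is given cannot be dropped
(Proposition \ref{nogo}).
\end{enumerate}

The main step is Theorem \ref{gilkey}, which computes the closed covariant forms
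modulo the differentials of covariant forms. Its Riemannian prototype is due to
Gilkey \cite{gil}. We adapt Wald's argument on identically closed forms \cite{wald}
and the use of Gelfand--Fuks cohomology for invariant variational bicomplexes
\cite{ap,fp}. The passage from forms to star products follows the induction of
\cite{bcg,bbg}. The exceptional $2$--form in dimension three is known from Duval's
Finsler spinoptics \cite{duv}.

Section 2 describes the spaces and defines covariant constructions. Section 3
computes the cohomology of covariant forms. Section 4 proves the classification
theorems.

\vskip3pt\textbf{Conventions:} Repeated indices are summed. Observables, forms and
cohomology have complex coefficients, and $v$ is the formal parameter. The word
``covariant'' always has the meaning of Definition \ref{cov}.

\section{Effective Lagrange Spaces and Covariance}

\subsection{The canonical almost K\"ahler model}

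Let $\dim M=n\geq2$, let $U\subset TM$ be open, and let $\pi:U\to M$ be the
projection. Points of $U$ are written $u=(x,y)$. A real function $L$ on $U$ is a
regular Lagrangian if $g_{ij}=\frac12\partial^{2}L/\partial y^{i}\partial y^{j}$ is
nondegenerate. We recall its geometry from \cite{ma}. The canonical N--connection
and the horizontal frame are
\[
N^{k}_{l}=\frac14\frac{\partial}{\partial y^{l}}\left[g^{kj}\left(y^{i}
\frac{\partial^{2}L}{\partial y^{j}\partial x^{i}}-\frac{\partial L}{\partial x^{j}}
\right)\right],\qquad
\mathbf e_{l}=\frac{\partial}{\partial x^{l}}-N^{k}_{l}\frac{\partial}{\partial y^{k}}.
\]
They split $TU$ into two copies of $\pi^{*}TM$. The canonical d--connection $D$ is
the metric connection on $\pi^{*}TM$, and hence on $TU$, with horizontal and vertical
coefficients
\[
\tfrac12g^{il}(\mathbf e_{k}g_{jl}+\mathbf e_{j}g_{kl}-\mathbf e_{l}g_{jk}),\qquad
\tfrac12g^{il}\,\partial g_{jl}/\partial y^{k}.
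\]
It preserves the almost complex structure that exchanges the two summands, and also
the symplectic form
\begin{equation}\label{theta}
\theta=g_{ij}(dy^{i}+N^{i}_{k}dx^{k})\wedge dx^{j}=d(p_{j}dx^{j}),\qquad
p_{j}=\tfrac12\,\partial L/\partial y^{j}.
\end{equation}
The Legendre map $\ell(x,y)=(x,p)$ is a local symplectomorphism $U\to T^{*}M$. We
denote the Poisson tensor by $\Pi$, with $\{x^{i},p_{j}\}=\delta^{i}_{j}$, and put
$X_{f}=\{f,\cdot\}$.

Each point $u=(x,y)$ of $U$ determines a parametrization of $M$ near $x$,
\begin{equation}\label{exp}
\exp_{u}(\xi)=\pi\big(\mathrm{Exp}^{D}_{u}(\xi^{i}\mathbf e_{i})\big),\qquad
\xi\in T_{x}M,
\end{equation}
where $\mathrm{Exp}^{D}$ is the exponential map of $D$. Its differential at $0$ is
the identity. By the geodesic equation, each finite jet of $\exp_{u}$ at $0$ is a
smooth function of a finite jet of $L$ at $u$.

\subsection{The Lagrangian has to be part of the data}

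A d--tensor is a section of a tensor bundle of $\pi^{*}TM$. A generalized Lagrange
metric is a nondegenerate symmetric d--tensor $h_{ij}$. Its automorphisms are the
diffeomorphisms of $M$ whose tangent lifts preserve it.

\begin{proposition}\label{nogo}
For every $n\geq2$ and every signature there is a generalized Lagrange metric on
$U=\{y^{1}>0\}\subset T\mathbb R^{n}$ whose automorphism group preserves no symplectic
form on $U$, and hence no regular Lagrangian.
\end{proposition}

\begin{proof}
Let $a$ run from $2$ to $n$. For arbitrary signs $\epsilon_{i}$ put
\[
h=\epsilon_{1}\Big(\frac{dx^{1}}{y^{1}}\Big)^{2}+\sum_{a}\epsilon_{a}
\Big(dx^{a}-\frac{y^{a}}{y^{1}}dx^{1}\Big)^{2}.
\]
The maps $x^{1}\mapsto cx^{1}+b^{1}$, $x^{a}\mapsto x^{a}+c^{a}x^{1}+b^{a}$ with $c>0$
preserve $h$. Their lifted generators $P_{j}=\partial/\partial x^{j}$ and
$B_{j}=x^{1}\partial/\partial x^{j}+y^{1}\partial/\partial y^{j}$ form a frame on $U$.
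The only nonzero brackets are $[P_{1},B_{j}]=P_{j}$ and $[B_{1},B_{a}]=B_{a}$.

For a closed invariant $2$--form $\omega$, the cyclic sum of
$\omega([X_{1},X_{2}],X_{3})$ vanishes on any three generators. Since $P_{2}$ is
central, this gives $\omega(P_{j},P_{2})=\omega(B_{a},P_{2})=0$. For the triple
$(P_{1},B_{2},B_{1})$ it gives
\[
0=\omega(P_{2},B_{1})-\omega(B_{2},P_{1})-\omega(P_{1},B_{2})=\omega(P_{2},B_{1}).
\]
So $P_{2}$ lies in the kernel of $\omega$.
\end{proof}

Every germ of this metric extends to a metric on all of $T\mathbb R^{n}$. So local
covariant rules fail for globally defined metrics too. From now on $L$ is given, and
constructions may depend on both $L$ and $h$.

\subsection{Covariant constructions}

Fix $V=\mathbb R^{n}$ with a nondegenerate quadratic form $Q$, and let $G$ be $O(Q)$
or $SO(Q)$, with Lie algebra $\fg$. If $G=SO(Q)$, all base manifolds are oriented, and
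all maps and frames respect the orientation. Fix a tensor representation $W$ of
$GL(V)$, possibly zero, and a nonempty $G$--invariant open set $Z\subset V\times W$.

\begin{definition}
The Lagrange class of type $(G,Z)$ consists of all triples $(M,U,\phi)$ with
$\phi=(L,h)$, where $L$ is a regular Lagrangian with the signature of $Q$, $h$ is a
d--tensor of type $W$, and
\begin{equation}\label{type}
(e^{-1}y,\,e^{-1}h(u))\in Z
\end{equation}
for all $u=(x,y)\in U$ and all isometries $e:(V,Q)\to(T_{x}M,g(u))$.

If $Z\subset\{Q>0\}\times W$, the Finsler class of type $(G,Z)$ consists of those
triples for which $YL=2L$ and $Yh=0$, where $Y=y^{i}\partial/\partial y^{i}$.

A class is standard if $Z=\Sigma\times K$, where $\Sigma$ is one of $V$,
$V\setminus\{0\}$, $\{Q>0\}$, and $K$ is convex and contains a $G$--fixed point
$k_{0}$.
\end{definition}

For example, $Z=V\times S^{2}V^{*}$ gives all pairs of a regular Lagrangian and a
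symmetric d--tensor. The Finsler class with $W=0$ and $Z=\{Q>0\}$ gives Finsler
metrics $L=F^{2}$ when $Q$ is positive definite. It gives Finsler spacetimes on their
timelike cones when $Q$ has signature $(+,-,\dots,-)$.

A morphism $(M',U',\phi')\to(M,U,\phi)$ is a local diffeomorphism $M'\to M$ whose
tangent lift maps $U'$ into $U$ and pulls $\phi$ back to $\phi'$.

\begin{definition}\label{cov}
A covariant tensor, connection or multidifferential operator is a rule that assigns
such an object on $U$ to every space of the class and commutes with morphisms. In
induced coordinates it must have finitely many coefficients, which are smooth
functions of the jet $j^{r}_{u}\phi$ (including the point $u$) for some fixed $r$. A
formal series in $v$ is covariant if each of its coefficients is.
\end{definition}

We assume neither polynomial dependence on the jets nor any scaling weight.
Nonlocal operations, such as integration over the fibres, are excluded. The covariant
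forms make up a complex $(\cN,d)$.

\section{Closed Covariant Forms}

Put $m=2n$ for a Lagrange class and $m=2n-1$ for a Finsler class. Let $H_{G}(Z)$ be
the cohomology of the Cartan complex $(S\fg^{*}\otimes\Omega(Z))^{G}$. Here $\fg^{*}$
has degree two, and the differential is $(d_{G}c)(a)=d\,c(a)-\iota_{a}c(a)$ for
$a\in\fg$. We use this definition for noncompact $G$ as well.

\begin{theorem}\label{gilkey}
For every Lagrange or Finsler class and every $k<m$, one has
$H^{k}(\cN)\cong H^{k}_{G}(Z)$. The isomorphism is the Chern--Weil map of a covariant
metric connection on $\pi^{*}TM$.
\end{theorem}

For positive definite Finsler metrics the right side is $H^{k}(BO(n-1))$, or
$H^{k}(BSO(n-1))$ in the oriented case.

\subsection{Reduction to flat jets}

For $r\geq2$ let $J^{r}(M)$ be the manifold of $r$--jets of the fields $\phi$ of the
class. It is open in the vector bundle of $r$--jets of all pairs $(L,h)$, or of all
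homogeneous pairs in the Finsler case. By (\ref{type}), membership in $J^{r}(M)$
depends only on $u$, $g(u)$ and $h(u)$.

An invariant form on $J^{r}$ is a family of differential forms on the manifolds
$J^{r}(M)$ that is compatible with local diffeomorphisms of the bases. Let $\cA$ be
the complex of invariant forms, with $r$ arbitrary. Pullback along $j^{r}\phi$ is a
chain map $\cA\to\cN$.

\begin{lemma}\label{rows}
This map induces an isomorphism $H^{k}(\cA)\cong H^{k}(\cN)$ for $k<m$.
\end{lemma}

\begin{proof}
Locally $\phi$ is a collection of free functions of $m$ variables. In the Finsler
case, choose coordinates $(\rho,t^{1},\dots,t^{m})$ with $Y=\partial/\partial\rho$, so
that $L=e^{2\rho}L'(t)$ and $h=h'(t)$. We therefore have the usual decomposition
$\cA=\bigoplus\cA^{k,s}$ by horizontal degree $k$ and contact degree $s$, with
$d=d_{H}+d_{V}$.

An element of $\cA^{k,s}$ is a covariant $k$--form $c(\psi_{1},\dots,\psi_{s})$ on $U$
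which is an alternating multidifferential operator in $s$ variations $\psi_{i}$ of
$\phi$. Up to sign, $d_{H}$ is the exterior derivative on $U$. In particular
$\cA^{\bullet,0}=\cN$, and our map is the projection onto this row.

We claim that each row with $s\geq1$ is $d_{H}$--exact in the degrees $k<m$. In the
Lagrange case put $\Xi=T^{*}U$ and $\Theta=TU$. In the Finsler case let $\Xi$ be the
annihilator of $Y$, and let $\Theta=\ker dL$. There $dL(Y)=2L=2g(y,y)>0$, so
$T^{*}U=\Xi\oplus\mathbb R\,dL$. In both cases $\Xi$ and $\Theta$ are covariant bundles
of rank $m$, dual to each other. Take dual frames $\tau^{\alpha}$ and $t_{\alpha}$,
and write $\xi=\xi_{\alpha}\tau^{\alpha}$. On form--valued polynomials in $\xi\in\Xi$
define
\[
\partial=\xi\wedge\,,\qquad
\kappa=\iota_{t_{\alpha}}\frac{\partial}{\partial\xi_{\alpha}},\qquad
\Delta=\kappa\partial+\partial\kappa.
\]
These operators do not depend on the frames. On the part of polynomial degree $l$ and
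of degree $j$ in $\Lambda\Xi$, the operator $\Delta$ is multiplication by $m-j+l$. So
$\Delta$ is invertible on $k$--forms for $k<m$. It also commutes with $\partial$.

Let $d_{H}c=0$, and let $c$ have order at most $l$ in $\psi_{1}$. Regard the other
variations as parameters. The symbol $\sigma$ of order $l$ is a homogeneous
polynomial on $\Xi$. The symbol of order $l+1$ of $dc$ is $\partial\sigma$, so
$\partial\sigma=0$. Hence $\sigma=\partial\sigma'$ with
$\sigma'=\kappa\Delta^{-1}\sigma$. If $l=0$ or $k=0$, this says that $\sigma=0$.
Otherwise regard $\sigma'$ as a tensor with $l-1$ symmetric indices in $\Theta$, and
contract them with $D^{l-1}\psi_{1}$. This gives a covariant $(k-1)$--form $c'$ such
that $c-dc'$ has order at most $l-1$ in $\psi_{1}$. By induction $c$ has a covariant
primitive, which we then alternate in the $\psi_{i}$. The claim follows.

Now take a cocycle of total degree at most $m$ in the kernel
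$\bigoplus_{s\geq1}\cA^{\bullet,s}$. Its component of lowest contact degree is
$d_{H}$--closed and has horizontal degree less than $m$. So it can be removed by
subtracting a coboundary, and after finitely many steps nothing is left. The kernel
is thus acyclic in degrees at most $m$, and the long exact sequence gives the lemma.
\end{proof}

Let $P^{r}(M)$ be the bundle of $r$--jets of local diffeomorphisms $\chi:(V,0)\to M$.
Put $F^{r}(M)=P^{r}(M)\times_{G}Z$, and let $\cB$ be the complex of invariant forms on
the $F^{r}$, with $r$ arbitrary.

\begin{lemma}\label{flat}
The complexes $\cA$ and $\cB$ are homotopy equivalent.
\end{lemma}

\begin{proof}
For $(w,k)\in Z$ consider the flat field $\phi_{k}$ on $TV$, given by $L=Q(y)$ and
$h=k$. It belongs to the class near the point $(0,w)$. Define
$\Phi:F^{r+1}\to J^{r}$ and, for $r'$ large enough, $\Psi:J^{r'}\to F^{r+1}$ by
\[
\Phi[\chi,w,k]=j^{r}_{T\chi(0,w)}(\chi_{*}\phi_{k}),\qquad
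\Psi(j^{r'}_{u}\phi)=[\exp_{u}\circ\, e,\;e^{-1}y,\;e^{-1}h(u)].
\]
Here $e$ is any isometry as in (\ref{type}). Both maps are well defined and smooth,
and they commute with local diffeomorphisms.

For a flat field $D$ is the trivial connection, so $\exp_{u}(\xi)=x+\xi$. Hence
$\Psi\Phi$ is the projection onto lower jets. In the other direction, $\Phi\Psi$
leaves $u$, $g(u)$ and $h(u)$ unchanged. Therefore the segment
\[
(1-t)\,j^{r}_{u}\phi+t\,\Phi\Psi(j^{r'}_{u}\phi),\qquad 0\leq t\leq1,
\]
stays in $J^{r}$. It is a homotopy from the projection to $\Phi\Psi$. It commutes with
local diffeomorphisms, so its homotopy operator preserves invariant forms.
\end{proof}

\begin{lemma}\label{gf}
$H^{k}(\cB)\cong H^{k}_{G}(Z)$ for $k\leq2n$.
\end{lemma}

\begin{proof}
Let $\fw$ be the Lie algebra of formal vector fields on $V$, and let $\CE(\fw)$ be its
complex of continuous cochains. We use two classical facts \cite{fuks}. The invariant
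forms on the bundles $P^{r}$ make up the complex $\CE(\fw)$. By the theorem of Gelfand
and Fuks, $H^{k}(\fw)=0$ for $1\leq k\leq2n$.

Thus $\cB$ is the $G$--basic part of $A=\CE(\fw)\otimes\Omega(Z)$. Taking the
$Q$--skew part of the linear term of a vector field is an equivariant projection
$\fw\to\fg$. It defines a connection $\vartheta$ in $A$. By Cartan's theorem, the
Chern--Weil map of a connection is an isomorphism from the Cartan cohomology
$H_{G}(A)$ onto the basic cohomology \cite{gs}. Compactness of $G$ is not needed
here. In the Weil model, the Chern--Weil map and the inclusion are homotopy inverse,
by linear interpolation between $\vartheta$ and the universal connection.

It remains to compare $H_{G}(Z)$ with $H_{G}(A)$. The quotient of the two Cartan
complexes is
\begin{equation}\label{quot}
\big(S\fg^{*}\otimes\CE^{\geq1}(\fw)\otimes\Omega(Z)\big)^{G}.
\end{equation}
The weights of the scalar matrices split $\CE(\fw)$ into finite--dimensional
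subcomplexes of tensor representations of $GL(V)$, which are completely reducible.
So there is a $GL(V)$--equivariant operator $\varsigma$ on $\CE^{\geq1}(\fw)$ with
$d\varsigma+\varsigma d=1$ in the degrees $1,\dots,2n$.

Take a cocycle of (\ref{quot}) of total degree at most $2n$. Its component $c$ of
lowest degree in $S\fg^{*}$ is $d$--closed, so $c=d\varsigma c$. Subtracting
$d_{G}\varsigma c$ raises that lowest degree. Hence (\ref{quot}) is acyclic in degrees
at most $2n$, and the lemma follows.
\end{proof}

Lemmas \ref{rows}--\ref{gf} give the isomorphism of Theorem \ref{gilkey}. Under
$\Psi\circ j^{r'}\phi$, the principal bundle $P^{r+1}\times Z\to F^{r+1}$ pulls back
to the orthonormal frame bundle of $\pi^{*}TM$, and $\vartheta$ pulls back to a
covariant connection on it. This proves the last assertion of the theorem.

\subsection{Forms of degree one and two}

\begin{definition}\label{exc}
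A standard class is exceptional if $G=SO(Q)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $n=2$ and $Q$ vanishes at some point of $\Sigma$;
\item[(b)] $n=3$ and $Q$ vanishes nowhere on $\Sigma$.
\end{enumerate}
Its spin form $\varrho$ is the scalar curvature $2$--form of an oriented metric plane
bundle. In case (a) this is $\pi^{*}TM$ with the connection $D$. In case (b) it is
$y^{\perp}\subset\pi^{*}TM$ with the orthogonal projection of $D$.
\end{definition}

The form $\varrho$ is closed and covariant.

\begin{theorem}\label{low}
For a standard class, $H^{1}(\cN)=0$. The space $H^{2}(\cN)$ is one--dimensional and
spanned by $[\varrho]$ if the class is exceptional, and it is zero otherwise.
\end{theorem}

\begin{proof}
Since $m\geq3$, Theorem \ref{gilkey} applies. Contracting $K$ linearly to $k_{0}$
gives $H_{G}(Z)=H_{G}(\Sigma)$.

The group $G$ is transitive on each quadric $Q=c\neq0$, and $dQ\neq0$ away from the
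origin. So every smooth invariant function on $\Sigma$ has the form $\varphi(Q)$, with
$\varphi$ smooth on the interval $Q(\Sigma)$. For definite $Q$, smoothness at the
origin is Whitney's theorem on even functions.

A Cartan $1$--cocycle is a closed invariant form $\lambda$ with $\iota_{a}\lambda=0$
for all $a\in\fg$. If $\Sigma=V$, the primitive of $\lambda$ that vanishes at $0$ is
invariant. Otherwise $\fg y=\ker dQ$ at every $y\in\Sigma$. Then
$\lambda=\varphi(Q)dQ$, which again has an invariant primitive. So $H^{1}=0$.

A $2$--cocycle is a pair $(\omega,\mu)$. Here $\omega$ is a closed invariant
$2$--form, $\mu:\Sigma\to\fg^{*}\cong\Lambda^{2}V^{*}$ is equivariant, and
$d\mu(a)=\iota_{a}\omega$. Coboundaries are the pairs
$(d\lambda,\,a\mapsto-\iota_{a}\lambda)$ with $\lambda$ invariant. At a point $y$ with
$Q(y)\neq0$, choose an orthogonal basis $e_{1}=y,e_{2},\dots,e_{n}$. Both $\omega_{y}$
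and $\mu(y)$ are fixed by the stabilizer of $y$.

\emph{The case $G=O(Q)$ or $n\geq4$.} Let $i<j$. If $G=O(Q)$, reverse the sign of
$e_{j}$. If $n\geq4$, reverse the signs of $e_{j}$ and of some $e_{l}$ with
$l\notin\{1,i,j\}$. This element of $G$ fixes $y$ and changes the sign of
$e^{i}\wedge e^{j}$. Hence $\omega_{y}=\mu(y)=0$. Such points $y$ are dense, so the
cocycle is zero.

\emph{The case $G=SO(Q)$, $n=3$.} Reversing $e_{2}$ and $e_{3}$ shows that, off the
null cone, $\omega=f(Q)\,\iota_{y}\vol$ and invariant $1$--forms have the form
$\varphi(Q)dQ$. Closedness means $2Qf'+3f=0$. So $f$ is a constant multiple of
$|Q|^{-3/2}$ on each of the sets $Q>0$ and $Q<0$. If $Q$ has a zero in $\Sigma$,
boundedness near that point forces $\omega=0$. Moreover $\omega$ determines $\mu$,
because $\fg^{*}$ has no nonzero $\fg$--invariant element. Thus $H^{2}=0$ if $Q$ has a
zero in $\Sigma$, and $\dim H^{2}\leq1$ otherwise.

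In the latter case suppose that $\varrho=d\beta$ with $\beta$ covariant. Take the flat
field $\phi_{k_{0}}$ and restrict to the fibre over $x=0$. There $\beta$ is
$G$--invariant, hence closed. But on the quadric $|Q|=1$ the form $\varrho$ is the
curvature form of the quadric, which is not zero. So $[\varrho]\neq0$.

\emph{The case $G=SO(Q)$, $n=2$.} Now $G$ is abelian and $\fg=\mathbb Ra$. The function
$\mu(a)=\varphi(Q)$ determines $\omega$. The invariant form $\lambda_{0}=\iota_{y}\vol$
satisfies $\iota_{a}\lambda_{0}=cQ$ with $c\neq0$. So coboundaries change $\varphi$ by
any smooth multiple of $Q$. If $Q$ has no zero in $\Sigma$, it follows that $H^{2}=0$.
Otherwise $H^{2}$ is spanned by the cocycle $\omega=0$, $\mu(a)=1$.

This cocycle is trivial only if $\iota_{a}\lambda=-1$ for some invariant $\lambda$,
which is impossible if $0\in\Sigma$. In the remaining case $\Sigma=V\setminus\{0\}$,
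and in suitable coordinates $Q=st$ and $a=s\partial_{s}-t\partial_{t}$. We would have
\[
\lambda+ds/s=\varphi_{1}(Q)dQ\ \ (s\neq0),\qquad
\lambda-dt/t=\varphi_{2}(Q)dQ\ \ (t\neq0),
\]
with $\varphi_{1}$ and $\varphi_{2}$ smooth on $\mathbb R$. Subtracting gives
$\varphi_{1}-\varphi_{2}=1/Q$, a contradiction. So $\dim H^{2}=1$.

The Chern--Weil map sends this cocycle to a nonzero multiple of the curvature of a
covariant metric connection. Since $G$ is abelian, that curvature differs from
$\varrho$ by the differential of a covariant $1$--form.
\end{proof}

\subsection{Almost K\"ahler manifolds}

Consider now the class of all almost K\"ahler manifolds $(U,\theta,J)$ of dimension
$2n\geq4$ and fixed signature $(2p,2q)$. Morphisms are local isomorphisms. In
Definition \ref{cov} we use Darboux coordinates and jets of $J$. Let $D$ be Yano's
connection, which is covariant and preserves $\theta$ and $J$ \cite[Section 2]{ks}.
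Let $\gamma$ be $-i$ times the trace of its curvature on $T^{1,0}U$, so that
$\varepsilon=[\gamma]$. Fix a product K\"ahler structure of the given signature on
$U_{0}=S^{2}\times(T^{2})^{n-1}$, with flat tori.

\begin{theorem}\label{aklow}
For this class $H^{1}(\cN)=0$, and $[\theta],[\gamma]$ is a basis of $H^{2}(\cN)$.
\end{theorem}

\begin{proof}
Let $J^{r}$ be the bundle of $r$--jets of compatible almost complex structures on a
symplectic manifold. Invariance now refers to local symplectomorphisms. Variations of
$J$ are sections of the bundle $\{\psi\in\mathfrak{sp}(TU):\psi J+J\psi=0\}$, which $D$
preserves. The proof of Lemma \ref{rows} applies unchanged, with $m=2n$.

For Lemma \ref{flat}, let $P^{r}$ consist of the jets of symplectic germs
$\chi:(\mathbb R^{2n},0)\to U$. Put $G=U(p,q)$, $F^{r}=P^{r}/G$ and
$\Phi[\chi]=j^{r}(\chi_{*}J_{0})$, where $J_{0}$ is the constant structure. To define
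$\Psi$, consider on $T_{u}U$ the constant form $\theta_{0}=\theta(u)$ and the form
$\theta_{1}=(\mathrm{Exp}^{D}_{u})^{*}\theta$. The radial primitive $\beta$ of
$\theta_{1}-\theta_{0}$ vanishes to second order at $0$. Moser's equation
\[
\iota_{Y_{t}}\big((1-t)\theta_{0}+t\theta_{1}\big)=-\beta
\]
has a time--one flow $m_{u}$ that is tangent to the identity at $0$ and satisfies
$m_{u}^{*}\theta_{1}=\theta_{0}$. Its finite jets depend smoothly on finite jets of $J$,
and it is the identity in the flat case. Put
$\Psi=[\mathrm{Exp}^{D}_{u}\circ m_{u}\circ e]$, with $e$ a unitary frame. Again
$\Psi\Phi$ is the projection.

The flat germ $J'$ that represents $\Phi\Psi(j_{u}J)$ agrees with $J$ at $u$. So with
$A_{t}=(1-t)J+tJ'$, the binomial series defines $J_{t}=A_{t}(-A_{t}^{2})^{-1/2}$ near
$u$. We have $J_{t}\in\mathfrak{sp}(TU)$ and $J_{t}^{2}=-1$, so $j^{r}_{u}J_{t}$ is the
required homotopy.

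Let $\fh$ be the Lie algebra of formal Hamiltonian vector fields. There is an
equivariant projection $\fh\to\fg$. As in Lemma \ref{gf}, Cartan's theorem now gives
$H^{k}(\cN)\cong H^{k}_{G}(\CE(\fh))$ for $k<2n$.

Write $\fh=\prod_{j\geq1}\mathcal P_{j}$, where $\mathcal P_{j}$ consists of the
homogeneous Hamiltonians of degree $j$. The $\mathcal P_{j}$ are nontrivial,
irreducible, self--dual and pairwise inequivalent modules over
$\mathfrak{sp}=\mathcal P_{2}$. This algebra acts completely reducibly on $\CE(\fh)$
and trivially on its cohomology. So $H(\fh)$ is computed by
$\mathfrak{sp}$--invariant cochains. There are none in degree one. An invariant
$2$--cocycle $c$ pairs each $\mathcal P_{j}$ only with itself. For $j\geq2$ and
$f_{1}\in\mathcal P_{1}$, $f_{2}\in\mathcal P_{j+1}$, $f_{3}\in\mathcal P_{j}$, the
cocycle identity therefore reduces to $c(\{f_{1},f_{2}\},f_{3})=0$. These brackets span
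$\mathcal P_{j}$. So $c$ is supported on $\mathcal P_{1}\times\mathcal P_{1}$, and
$\dim H^{2}(\fh)\leq1$.

Filter the Cartan complex by the degree in $S\fg^{*}$. By the same complete
reducibility, the first page is $(S\fg^{*})^{G}\otimes H(\fh)$. Since
$\dim(\fg^{*})^{G}=1$, we get $H^{1}(\cN)=0$ and $\dim H^{2}(\cN)\leq2$. Finally,
$\theta$ and $\gamma$ are independent in the de Rham cohomology of $U_{0}$. Indeed, only
$\theta$ has a nonzero period on a torus factor, and $\gamma$ has a nonzero period on
$S^{2}$.
\end{proof}

\section{Classification of Fedosov--Lagrange Quantizations}

\subsection{Covariant equivalences}

In this subsection the class may be any of those considered above. A covariant star
product is an associative product
\[
f_{1}\ast f_{2}=f_{1}f_{2}+\sum_{r\geq1}v^{r}C_{r}(f_{1},f_{2})
\]
whose $C_{r}$ are covariant bidifferential operators vanishing on constants, with
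$C_{1}^{-}=\frac i2\{\cdot,\cdot\}$. Here $C^{-}$ is the skew part of $C$. A covariant
series $T=1+\sum_{r\geq1}v^{r}T_{r}$ of differential operators with $T1=1$ acts by
$f_{1}\,(T\cdot\ast)\,f_{2}=T(T^{-1}f_{1}\ast T^{-1}f_{2})$. We call it a covariant
equivalence from $\ast$ to $T\cdot\ast$.

There is a covariant torsion--free symplectic connection $\nabla$. To obtain it, let
$\nabla^{0}$ be the torsion--free part of $D$, define $E$ by
$\theta(E(X_{1},X_{2}),X_{3})=(\nabla^{0}_{X_{1}}\theta)(X_{2},X_{3})$, and add
$\frac13(E(X_{1},X_{2})+E(X_{2},X_{1}))$ to $\nabla^{0}_{X_{1}}X_{2}$.

For a series $\Omega=\sum_{k\geq1}v^{k}\Omega_{k}$ of closed $2$--forms, let
$\ast_{\Omega}$ be Fedosov's Weyl--ordered product with connection $\nabla$ and Weyl
curvature $\theta+\Omega$. We use its standard properties \cite{fed,bcg,neu}.

\begin{enumerate}
\item[(F1)] Its coefficients are universal polynomial expressions in $\theta$, $\Pi$,
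the curvature, the $\Omega_{k}$ and covariant derivatives. So $\ast_{\Omega}$ is
covariant if $\Omega$ is.
\item[(F2)] If $\Omega'-\Omega=v^{k}\alpha+O(v^{k+1})$, then the two products differ
by $c\,v^{k+1}\alpha(X_{f_{1}},X_{f_{2}})+O(v^{k+2})$, with a universal constant
$c\neq0$.
\item[(F3)] Its characteristic class is $cl(\ast_{\Omega})=[\theta+\Omega]/iv$. On a
fixed manifold, $cl$ is a complete invariant of equivalence, and $c_{0}$ is its
coefficient of $v^{0}$.
\end{enumerate}

Let $b$ be the Hochschild differential, so that
$bB(f_{1},f_{2})=f_{1}Bf_{2}-B(f_{1}f_{2})+f_{2}Bf_{1}$.

\begin{lemma}\label{hkr}
A covariant symmetric bidifferential Hochschild cocycle $C$ equals $bB$ for a
covariant differential operator $B$.
\end{lemma}

\begin{proof}
On any one manifold such a cocycle is the coboundary of a differential operator
\cite{gr}. The map $b$ does not differentiate coefficients. At a point it is a fixed
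map $S(\mathbb C^{2n})\to S(\mathbb C^{2n})^{\otimes2}$, which is $GL(2n)$--equivariant
and preserves the total order. By complete reducibility it has an equivariant right
inverse on its image. Define $B$ at $u$ by applying this inverse to the value of $C$
at $u$, written in $\nabla$--normal coordinates centred at $u$. The result does not
depend on the normal coordinates, it is covariant, and $bB=C$.
\end{proof}

\begin{lemma}\label{step}
Let the covariant star products $\ast$ and $\ast'$ agree modulo $v^{k}$. Then
$(C'_{k}-C_{k})^{-}(f_{1},f_{2})=\alpha(X_{f_{1}},X_{f_{2}})$ for a closed form
$\alpha\in\cN^{2}$, which is zero if $k=1$. Moreover:
\begin{enumerate}
\item[(a)] If $\alpha\in d\cN^{1}$, there is a covariant equivalence $T\equiv1$ modulo
$v^{k-1}$ such that $T\cdot\ast$ and $\ast'$ agree modulo $v^{k+1}$.
\item[(b)] If $\ast$ and $\ast'$ are covariantly equivalent, then $\alpha\in d\cN^{1}$.
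\end{enumerate}
\end{lemma}

\begin{proof}
Associativity at order $v^{k}$ shows that $C'_{k}-C_{k}$ is a Hochschild cocycle. Its
skew part is therefore a bivector \cite{gr}, and this defines $\alpha$. For $k=1$ it is
zero by definition. For $k\geq2$, the difference of the Jacobi identities of the two
commutators at order $v^{k+1}$ says that $d\alpha=0$.

For a vector field $X$ define $X^{\flat}$ by $X=\Pi(X^{\flat},\cdot)$. We need two
elementary operations. The equivalence $1+v^{j}B$ changes a product first at order
$v^{j}$, by $-bB$. The equivalence $\exp(v^{j}X)$ preserves the pointwise product, so
it changes a product first at order $v^{j+1}$, by the Lie derivative
$\mathcal L_{X}C_{1}$. With a fixed sign,
\begin{equation}\label{lie}
(\mathcal L_{X}C_{1})^{-}(f_{1},f_{2})=\tfrac i2(\mathcal L_{X}\Pi)(df_{1},df_{2})
=\pm\tfrac i2\,dX^{\flat}(X_{f_{1}},X_{f_{2}}).
\end{equation}

(a) If $k\geq2$, remove $\alpha$ by $\exp(v^{k-1}X)$ with a suitable covariant $X$.
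What remains at order $v^{k}$ is a symmetric cocycle. By Lemma \ref{hkr} it is removed
by a covariant $1+v^{k}B$, and $B1=bB(1,1)=0$.

(b) Let $k\geq2$, $\ast'=T\cdot\ast$ and $T=1+v^{j}X+O(v^{j+1})$ with
$1\leq j\leq k-1$. At order $v^{j}$ we get $bX=0$, so $X$ is a vector field, possibly
zero. Write $T=(1+v^{j+1}B+\cdots)\exp(v^{j}X)$. Then
\[
C'_{j+1}-C_{j+1}=\mathcal L_{X}C_{1}-bB.
\]
If $j=k-1$, then (\ref{lie}) gives $\alpha=\pm\frac i2dX^{\flat}$, as required. If
$j<k-1$, it gives $dX^{\flat}=0$, so locally $X^{\flat}=dH$. The derivation
$\delta=(iv)^{-1}[H,\cdot]_{\ast}=X+O(v)$ involves only the derivatives of $H$. Hence it
is globally defined and covariant. Replacing $T$ by $T\exp(-v^{j}\delta)$ increases $j$,
and we repeat until $j=k-1$.
\end{proof}

\begin{theorem}\label{class}
Let $\mathcal H$ be a complement of $d\cN^{1}$ in the space of closed covariant
$2$--forms. Every covariant star product is covariantly equivalent to $\ast_{\Omega}$
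for exactly one $\Omega\in v\mathcal H[[v]]$. If $H^{1}(\cN)=0$, the covariant
self--equivalences of a covariant star product $\ast$ are the maps
$\exp(\mathrm{ad}_{\ast}H)$ with $H\in\cN^{0}[[v]]$.
\end{theorem}

\begin{proof}
Suppose that $\ast$ agrees with some $\ast_{\Omega}$ modulo $v^{k}$, as it does for
$k=1$ and $\Omega=0$. For $k=1$ the form $\alpha$ of Lemma \ref{step} is zero. For
$k\geq2$, by (F2) we can add an element of $v^{k-1}\mathcal H$ to $\Omega$ so that
$\alpha\in d\cN^{1}$. Part (a) then gives agreement modulo $v^{k+1}$ after a covariant
equivalence. The corrections to $\Omega$ and the composites of the equivalences
converge $v$--adically. This proves existence.

If $\Omega\neq\Omega'$ in $v\mathcal H[[v]]$, then by (F2) the first difference of the
two products is given by a nonzero element of $\mathcal H$. By part (b) they are not
covariantly equivalent.

The logarithm of a covariant self--equivalence is a covariant derivation
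$v^{j}X+O(v^{j+1})$ with $j\geq1$. Its leading term $X$ is a vector field that
preserves $\Pi$. Since $H^{1}(\cN)=0$, we have $X^{\flat}=dH_{j}$ with
$H_{j}\in\cN^{0}$. Subtract $-iv^{j-1}\mathrm{ad}_{\ast}H_{j}$ and continue by induction.
\end{proof}

\subsection{Uniqueness theorems for Lagrange and Finsler spaces}

Denote by $\ast^{L}$ the product of \cite{v1}. It is the Wick--ordered product of
\cite[Theorems 3.1 and 3.2]{ks} for the almost K\"ahler model of $L$ and the connection
$D$.

\begin{theorem}\label{main}
Consider a standard Lagrange or Finsler class, of any signature and any dimension
$n\geq2$.
\begin{enumerate}
\item If the class is not exceptional, in particular if $n\geq4$ or $G=O(Q)$, then
every covariant star product $\ast$ is covariantly equivalent to $\ast_{0}$. On every
space of the class, $cl(\ast)=0$.
\item If the class is exceptional, then every covariant star product $\ast$ is
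covariantly equivalent to $\ast_{s\varrho}$ for exactly one $s\in v\mathbb C[[v]]$. All
values of $s$ occur, and $cl(\ast)=s[\varrho]/iv$.
\item In both cases the equivalence is unique up to composition with
$\exp(\mathrm{ad}_{\ast}H)$, where $H\in\cN^{0}[[v]]$.
\item In every dimension $\ast^{L}$ is covariantly equivalent to $\ast_{0}$, and
$cl(\ast^{L})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 1--3 follow from Theorems \ref{low} and \ref{class}, from (F3), and from the
exactness of $\theta$ in (\ref{theta}). The recursion for $\ast^{L}$ uses only $\theta$,
the metric, the torsion and curvature of $D$, and covariant derivatives. So $\ast^{L}$
is covariant on the Lagrange class with $G=O(Q)$, $W=0$ and $Z=V$. Item 1 applies to
this class, and the resulting equivalence is covariant on all the other classes too.
\end{proof}

\begin{remark}
For oriented positive definite Finsler $3$--manifolds, $\varrho$ has a nonzero period on
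the unit sphere of a flat fibre. So the products $\ast_{s\varrho}$ are already
inequivalent on the slit tangent bundle of Euclidean space. For the exceptional
Lorentzian classes with $n=2$, the form $\varrho$ is the curvature of a real line
bundle, so it is exact on every space. There the products $\ast_{s\varrho}$ are
equivalent on each individual space, although no two of them are covariantly
equivalent. The characteristic class alone therefore cannot give Theorem \ref{main}.
\end{remark}

We next identify the quantization in item 1. Recall the sheaf of algebras
$\mathcal E$ on $T^{*}M$ of formal semiclassical pseudodifferential operators
\cite[Section 18.1]{hor}, \cite[Chapters 9 and 14]{zw}. In a chart its sections are
series $a(x,p)$ in $v$, with the product
\[
a\,\#\,a'=\sum_{I}\frac{(-iv)^{|I|}}{I!}\,\partial_{p}^{I}a\;\partial_{x}^{I}a'.
\]
A change of chart $\chi$ acts by the algebra isomorphism
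\begin{equation}\label{change}
a_{\chi}(\chi(x),\eta)=\sum_{I}\frac{1}{I!}\,(\partial_{p}^{I}a)(x,\chi'(x)^{T}\eta)\,
(-iv\partial_{z})^{I}e^{i\langle R_{x}(z),\eta\rangle/v}\Big|_{z=x},
\end{equation}
where $R_{x}(z)=\chi(z)-\chi(x)-\chi'(x)(z-x)$. The term with multi--index $I$ is
$O(v^{|I|/2})$.

A covariant quantization map for $\ast$ is an isomorphism of sheaves of algebras
$q:(C^{\infty}_{U}[[v]],\ast)\to\ell^{-1}\mathcal E$, given on each space of the class
and commuting with morphisms. In each chart it must have the form
$1+\sum_{r\geq1}v^{r}q_{r}$, where the $q_{r}$ are differential operators whose
coefficients depend smoothly on finite jets of $\phi$.

\begin{theorem}\label{oper}
On a standard class that is not exceptional, every covariant star product has a
covariant quantization map. It is unique up to composition with
$\exp(\mathrm{ad}_{\ast}H)$, where $H\in\cN^{0}[[v]]$. In particular $\ast^{L}$ has such
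a map in every dimension and signature.
\end{theorem}

\begin{proof}
We use Widom's idea of taking symbols in normal coordinates \cite{wid}, but let the
coordinates depend on the point of phase space. For a section $P$ of
$\ell^{-1}\mathcal E$, let $\sigma(P)(u)$ be the value at $\ell(u)$ of the symbol of $P$
in the chart $(\exp_{u}\circ\,e)^{-1}$ given by (\ref{exp}). For linear $\chi$, only the
term $I=0$ of (\ref{change}) survives. So $\sigma(P)(u)$ does not depend on the frame
$e$, and $\sigma$ commutes with morphisms.

If $a$ is the symbol of $P$ in a fixed chart, then (\ref{change}) gives
\[
\sigma(P)=\Big(1+\sum_{r\geq1}v^{r}S_{r}\Big)\ell^{*}a.
\]
The $S_{r}$ are differential operators that vanish on constants. Their coefficients
are smooth functions of finite jets of $\ell$ and $\exp_{u}$, hence of $L$. So $\sigma$
is an isomorphism of sheaves, and
$f_{1}\star f_{2}=\sigma(\sigma^{-1}f_{1}\,\#\,\sigma^{-1}f_{2})$ is a covariant star
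product. The covariant quantization maps for $\ast$ are exactly the maps
$\sigma^{-1}T$, where $T$ is a covariant equivalence from $\ast$ to $\star$. Now apply
Theorem \ref{main}.
\end{proof}

If $\ell:TM\to T^{*}M$ is a diffeomorphism, the quantum algebra is thus
$\mathcal E(T^{*}M)$, whichever $h$ and $L$ were chosen. These fields enter only through
the map $q$, and $q$ intertwines all their automorphisms.

\subsection{The classification for almost K\"ahler manifolds}

\begin{theorem}\label{akmain}
On almost K\"ahler manifolds of dimension $2n\geq4$ and fixed signature, every
covariant star product $\ast$ is covariantly equivalent to
$\ast_{s_{1}\theta+s_{2}\gamma}$ for exactly one pair $s_{1},s_{2}\in v\mathbb C[[v]]$.
The equivalence is unique up to $\exp(\mathrm{ad}_{\ast}H)$ with $H\in\cN^{0}[[v]]$. On
every manifold of the class,
\[
cl(\ast)=\frac{(1+s_{1})[\theta]+s_{2}\,\varepsilon}{iv}.
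\]
Two covariant star products are covariantly equivalent if and only if they are
equivalent on the single manifold $U_{0}=S^{2}\times T^{2n-2}$.
\end{theorem}

\begin{proof}
Combine Theorems \ref{aklow} and \ref{class} with (F3). Since $[\theta]$ and
$\varepsilon$ are independent on $U_{0}$, the class on $U_{0}$ determines $s_{1}$ and
$s_{2}$.
\end{proof}

The bound on the dimension is sharp. On surfaces with Gauss curvature $K_{g}$, the form
$K_{g}^{2}\theta$ is closed and covariant. Its integrals over round spheres of varying
radius show that its class is not a fixed combination of $[\theta]$ and $\varepsilon$.

As an illustration, take the product of \cite{ks} in positive definite signature. On
K\"ahler manifolds its class is known to be $[\theta]/iv-\varepsilon/2i$
\cite[Section 1]{ks}. By Theorem \ref{akmain} the same formula holds to all orders on
every almost K\"ahler manifold. Its coefficient of $v^{0}$ is the formula for $c_{0}$ in
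\cite{ks,v1}. For this one product the full class can also be found by passing from
Wick to Weyl ordering, as in \cite{dls}. The theorem applies to every covariant
product, however it was constructed.

\end{document}
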